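\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\db}[1]{\operatorname{D}^{\operatorname{b}}(\operatorname{coh}#1)}
\newcommand{\newterm}{\textsf}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\O{\mathcal{O}}
\def\P{\mathbb{P}}
\def\R{\mathbf{R}}
\numberwithin{equation}{section}

\title[Kn\"orrer periodicity over a Fano base]{Kn\"orrer periodicity over a Fano base and orbifold Fano hosts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

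\begin{abstract}
We prove that the derived category of any smooth hypersurface in any smooth Fano variety, or Fano Deligne--Mumford stack, embeds in the derived category of a Fano orbifold. The same holds for every stratum of a simple normal crossing divisor. No condition is placed on the classes of the divisors, and the dimension of the host does not depend on them. By a separate argument, we construct Fano orbifold hosts for all complex abelian varieties isogenous to a product of Jacobians, hence for all abelian surfaces and threefolds.
\end{abstract}

\maketitle

\section{Introduction}

Adding a nondegenerate quadratic form in new variables to a graded potential leaves the category of factorizations unchanged and increases the Gorenstein parameter. M. Ballard, D. Favero and L. Katzarkov combined this fact with their description of Morita products and a theorem of D. Orlov. They deduced that the derived category of a product of projective hypersurfaces of general type embeds in that of a smooth Fano Deligne--Mumford stack \cite[Proposition 1.3]{BFK}. This is an instance of the following problem. It was posed by A. Bondal for Fano manifolds, and in the form below by Y.-H. Kiem and K.-S. Lee \cite[Question 1.6]{KL}.

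\begin{question}\label{q:main}
Let $Z$ be a smooth complex projective variety. Is there a Fano orbifold $\mathcal H$ and a fully-faithful functor $\db{Z}\to\db{\mathcal H}$?
\end{question}

Such an $\mathcal H$ is called a host of $Z$. For us, a Fano stack has ample anticanonical bundle and trivial generic stabilizer. A Fano orbifold is a Fano stack whose stabilizers are also trivial in codimension one; see Definition~\ref{def:Fano}.

Hosts which are manifolds are known for complete intersections in projective space \cite{KKLL}, for curves \cite{Nar,FK,LM}, and for certain degeneracy loci and general Enriques surfaces, see \cite{Tufo}. Orbifold hosts for weighted complete intersections, Jacobians and several families of surfaces were found in \cite{KL}.

The constructions for complete intersections rely on one of two things. In \cite{BFK,KKLL} one adds variables to the homogeneous coordinate ring, which works because the affine cone over projective space is smooth. On a general ambient variety one uses the Cayley trick, and the result is Fano only under inequalities between the equations and the anticanonical class \cite[Theorem 3.1]{KL}. Our main result needs neither a smooth cone nor an inequality.

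\begin{theorem}\label{thm:main}
Let $Y$ be a Fano stack, for example any smooth Fano variety. Let $D_1+\cdots+D_c$ be a simple normal crossing divisor on $Y$, and suppose that $Z=D_1\cap\cdots\cap D_c$ is nonempty. Then $Z$ has a host which is a Fano stack of dimension $\dim Z+2c$, and a host which is a Fano orbifold of dimension $\dim Z+2c+2$.
\end{theorem}

The divisors $D_i$ need not be nef and need not move. In the case $c=1$ we obtain the following.

\begin{corollary}\label{cor:hyp}
Every smooth hypersurface of dimension $n$ in a smooth Fano variety has a Fano orbifold host of dimension $n+4$.
\end{corollary}

No such bound is possible for hosts which are manifolds. Fano manifolds of a given dimension form a bounded family \cite{KMM}, while the Hochschild homology of a hypersurface grows with its degree.

The proof of Theorem~\ref{thm:main} is short. If $D$ is cut out by $f$, the geometric form of Kn\"orrer periodicity is the conic bundle $uv=f$, which also underlies the approach to mirror symmetry in \cite{AAK}. It is compactified by two sections, and their sum is its relative anticanonical divisor, whatever the class of $D$. Taking $m$-th roots along these sections divides the relative anticanonical class by $m$ and only enlarges the derived category. For large $m$, the positivity of $-K_Y$ prevails.

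In Section~\ref{sec:consequences} we extend the theorem to logarithmic pairs, to base loci of linear systems, and to root stacks of any order along simple normal crossing divisors of any degree.

Our second result concerns finite covers. It extends the theorem of Kiem and Lee on Jacobians to their isogeny classes.

\begin{theorem}\label{thm:abelian}
Every complex abelian variety which is isogenous to a product of Jacobians has a Fano orbifold host. In particular, every complex abelian variety of dimension at most three has one.
\end{theorem}

We do not settle Question~\ref{q:main} in general. For instance, we obtain nothing for a very general abelian variety of large dimension, and we do not know how to replace our hosts by manifolds.

Section~\ref{sec:background} contains the background and the passage from Fano stacks to Fano orbifolds. Theorem~\ref{thm:main} is proved in Section~\ref{sec:knorrer}, and Theorem~\ref{thm:abelian} in Section~\ref{sec:covers}.

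\section{Background}\label{sec:background}

We work over $\C$. A \newterm{stack} will always mean a smooth proper Deligne--Mumford stack with projective coarse moduli space. We write line bundles additively when discussing positivity. A \newterm{simple normal crossing divisor} is a sum $\sum D_i$ of smooth divisors such that, at each point, local equations of the $D_i$ through that point are part of an \'etale coordinate system.

\subsection{Ampleness and root stacks}

A $\Q$-line bundle on a stack is \newterm{ample}, respectively \newterm{nef}, if a positive multiple is the pullback of an ample, respectively nef, line bundle on the coarse space.

\begin{lemma}\label{lem:ample}
Let $\pi:X\to Y$ be a representable morphism of stacks. Let $A$ be an ample $\Q$-line bundle on $Y$, and let $N$ be a $\Q$-line bundle on $X$ which is ample on every geometric fiber of $\pi$. Then $\pi^*A+\epsilon N$ is ample for all sufficiently small rational $\epsilon>0$. If $N$ is also nef, then $\pi^*A+N$ is ample.
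\end{lemma}

\begin{proof}
Each fiber of the map of coarse spaces is the image of a geometric fiber of $\pi$ under a finite morphism. Hence $N$ is relatively ample on coarse spaces, and the first claim is the usual one for projective varieties. For the second, write $\pi^*A+N=(\pi^*A+\epsilon N)+(1-\epsilon)N$.
\end{proof}

We use the root constructions of \cite{Cad,AGV}. Let $\sum B_j$ be a simple normal crossing divisor on $X$, and let $\rho:\widetilde X\to X$ be obtained by taking a root of order $m_j$ along each $B_j$. Then $\widetilde X$ is smooth, has the same coarse space as $X$, and is isomorphic to $X$ away from $\bigcup B_j$. Moreover,
\begin{equation}\label{eq:root}
\R\rho_*\O_{\widetilde X}=\O_X,\qquad
K_{\widetilde X}\sim_{\Q}\rho^*\Big(K_X+\sum_j\big(1-\tfrac1{m_j}\big)B_j\Big).
\end{equation}

Given a line bundle $L$ on $X$, there is also the gerbe $\gamma:\mathcal G\to X$ of $m$-th roots of $L$. The map $\gamma$ is \'etale, induces an isomorphism of coarse spaces, and satisfies $\R\gamma_*\O_{\mathcal G}=\O_X$. The gerbe carries a line bundle $N$ with $N^{\otimes m}\cong\gamma^*L$. Suppose the stabilizer $\Gamma$ of a point of $X$ acts on the fiber of $L$ by the character $\chi$. Then the stabilizer of the corresponding point of $\mathcal G$ is
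\begin{equation}\label{eq:gerbe}
\{(g,\lambda)\in\Gamma\times\C^*\mid\lambda^m=\chi(g)\},
\end{equation}
and it acts on the fiber of $N$ through $\lambda$.

\subsection{Fully-faithful functors}

\begin{definition}
A stack $X$ is a \newterm{host} of a stack $Z$ if there is a fully-faithful exact functor $\db{Z}\to\db{X}$.
\end{definition}

A host of a host of $Z$ is a host of $Z$. We use two standard sources of such functors.

\begin{lemma}\label{lem:pullback}
If $f:X\to Z$ is a morphism of stacks with $\R f_*\O_X=\O_Z$, then $X$ is a host of $Z$.
\end{lemma}

\begin{proof}
By the projection formula, the unit $F\to\R f_*\mathbf Lf^*F$ is an isomorphism for every $F\in\db{Z}$.
\end{proof}

The next lemma is the argument behind Orlov's blow-up formula \cite{Orl92}.

\begin{lemma}\label{lem:pushpull}
Let $j:E\to X$ be a closed embedding of stacks with normal bundle $N$. Let $q:E\to Z$ be a smooth morphism such that
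\[
\R q_*\O_E=\O_Z,\qquad \R q_*\Lambda^aN=0\quad\text{for all }a>0.
\]
Assume that $Z$ is a closed substack of a stack with trivial generic stabilizer. Then $j_*q^*:\db{Z}\to\db{X}$ is fully-faithful.
\end{lemma}

\begin{proof}
By \cite[Theorem 1.2]{Tot}, every coherent sheaf on a stack with trivial generic stabilizer is a quotient of a vector bundle. This property passes to $Z$. Since $Z$ is smooth, vector bundles generate $\db{Z}$, so it suffices to compare Ext groups for two vector bundles $F$ and $G$. The Koszul resolution gives
\[
\mathcal Ext^a_X(j_*q^*F,j_*q^*G)\cong j_*\big(q^*(F^\vee\otimes G)\otimes\Lambda^aN\big).
\]
For $a>0$ this sheaf has no cohomology. For $a=0$ its cohomology is $\op{Ext}^*_Z(F,G)$. The local-to-global spectral sequence now shows that the natural map
\[
\op{Ext}^*_Z(F,G)\to\op{Ext}^*_X(j_*q^*F,j_*q^*G)
\]
is an isomorphism.
\end{proof}

\subsection{Fano stacks and Fano orbifolds}

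\begin{definition}\label{def:Fano}
A \newterm{Fano stack} is a connected stack $X$ with trivial generic stabilizer such that $-K_X$ is ample. It is a \newterm{Fano orbifold} if the locus of points with nontrivial stabilizer has codimension at least two.
\end{definition}

The canonical class of a Fano orbifold is pulled back from its coarse space, which is therefore a Fano variety with quotient singularities. Thus our Fano orbifolds are those of \cite[Section 1]{KL}. The next proposition shows that the two notions lead to the same version of Question~\ref{q:main}.

\begin{proposition}\label{prop:reflections}
Every Fano stack $X$ has a host which is a Fano orbifold of dimension $\dim X+2$.
\end{proposition}

\begin{proof}
We first claim that, outside a closed substack $\Sigma$ of codimension at least two, stabilizers act faithfully on the fibers of $\omega_X$. \'Etale locally, $X$ is $[V/\Gamma]$ with $V$ a faithful representation of a finite group. Remove those fixed subspaces of subgroups of $\Gamma$ which have codimension at least two. The stabilizer $\Gamma'$ of a remaining point acts faithfully on $V/V^{\Gamma'}$, which has dimension at most one. Hence it acts faithfully on $\det V$.

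Let $\mathcal G\to X$ be the gerbe of cube roots of $\omega_X^{-1}$, with universal root $H$. Then $H$ is ample and $-K_{\mathcal G}=3H$. By \eqref{eq:gerbe}, the stabilizer of a point of $\mathcal G$ not lying over $\Sigma$ acts faithfully on the fiber of $H$. Set
\[
P:=\P_{\mathcal G}(\O\oplus H),\qquad X':=P\times_{\mathcal G}P.
\]
By Lemma~\ref{lem:pullback}, $X'$ is a host of $X$.

The bundle $P$ has two disjoint sections $\sigma$ and $\sigma'$, of classes $\xi$ and $\xi-H$, where $\xi$ has degree one on the fibers. Their sum is $-K_{P/\mathcal G}$. The class $\xi$ is nef: it is nonnegative on curves not contained in $\sigma$, and it restricts to $H$ on $\sigma$. Writing $\xi_1,\xi_2$ for its pullbacks to $X'$, we get
\[
-K_{X'}=3H+(2\xi_1-H)+(2\xi_2-H)=H+2\xi_1+2\xi_2.
\]
This is ample by Lemma~\ref{lem:ample}.

Finally, $P\setminus(\sigma\cup\sigma')$ is the $\mathbb G_m$-torsor associated to $H$. Its points not lying over $\Sigma$ therefore have trivial stabilizer. Both projections $X'\to P$ are representable. So a point of $X'$ with nontrivial stabilizer either lies over $\Sigma$, or maps into $\sigma\cup\sigma'$ under both projections. Each of these loci has codimension at least two.
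\end{proof}

\section{Kn\"orrer periodicity over a Fano base}\label{sec:knorrer}

\subsection{The conic bundles}

Let $Y$ be a connected stack with trivial generic stabilizer. Let $D_1+\cdots+D_c$ be a simple normal crossing divisor on $Y$ with nonempty intersection $Z$. For each $i$, let
\[
b_i:X_i\to Y\times\P^1
\]
be the blow-up along $D_i\times\{0\}$. Denote the exceptional divisor by $E_i$, and the strict transforms of $Y\times\{0\}$ and $Y\times\{\infty\}$ by $S_i^0$ and $S_i^\infty$. Define
\[
\pi:X:=X_1\times_Y\cdots\times_YX_c\longrightarrow Y.
\]
We use the same symbols for the pullbacks of these divisors to $X$, and set
\[
S:=\sum_{i=1}^c(S_i^0+S_i^\infty).
\]

\begin{lemma}\label{lem:conic}
The stack $X$ is smooth and connected of dimension $\dim Y+c$, with trivial generic stabilizer. The divisor $S+\sum E_i$ has simple normal crossings, $S$ is ample on the fibers of $\pi$, and
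\begin{equation}\label{eq:crepant}
K_X+S=\pi^*K_Y.
\end{equation}
\end{lemma}

\begin{proof}
Let $U\to Y$ be an \'etale chart on which $D_i$ has equation $f_i$, and let $u_i$ be the affine coordinate on $\P^1$. Over $U$, the stack $X_i$ is covered by three charts:
\begin{enumerate}
\item[a)] $U\times\mathbb A^1$, with coordinate $s_i=1/u_i$. Here $S_i^\infty=\{s_i=0\}$, and $E_i,S_i^0$ are absent.
\item[b)] $U\times\mathbb A^1$, with coordinate $w_i=u_i/f_i$. Here $S_i^0=\{w_i=0\}$ and $E_i=\{f_i=0\}$, and $S_i^\infty$ is absent.
\item[c)] $\{u_iv_i=f_i\}\subset U\times\mathbb A^2$. Here $E_i=\{u_i=0\}$, and $S_i^0,S_i^\infty$ are absent.
\end{enumerate}
Near a point of $U$, the $f_i$ vanishing at that point are part of a coordinate system. For the other indices, charts a) and b) suffice. Charts a) and b) add one coordinate, while chart c) replaces the coordinate $f_i$ by the two coordinates $u_i,v_i$. Hence every fiber product of charts is smooth, and the listed divisors are cut out by distinct coordinates. The map $\pi$ is representable, projective and flat, with connected fibers of dimension $c$. This gives the remaining claims about $X$.

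A fiber of $X_i\to Y$ is either a line meeting both sections, or a union of two lines each meeting one of them. So $S_i^0+S_i^\infty$ is ample on these fibers, and $S$ is ample on the fibers of $\pi$.

The center of $b_i$ has codimension two, and $b_i^*(Y\times\{0\})=S_i^0+E_i$. Therefore
\[
K_{X_i/Y}=-b_i^*(Y\times\{0\})-b_i^*(Y\times\{\infty\})+E_i=-S_i^0-S_i^\infty.
\]
The maps $X_i\to Y$ are flat and Gorenstein, so $K_{X/Y}$ is the sum of the pullbacks of the $K_{X_i/Y}$. This is \eqref{eq:crepant}.
\end{proof}

\begin{lemma}\label{lem:embedding}
The stack $X$ is a host of $Z$.
\end{lemma}

\begin{proof}
Let $E=E_1\cap\cdots\cap E_c\subset X$. The exceptional divisor of $b_i$ is a $\P^1$-bundle over $D_i$. So $\pi$ restricts to a morphism $q:E\to Z$ which is a fiber product of $c$ such bundles, and $\R q_*\O_E=\O_Z$.

By Lemma~\ref{lem:conic}, the normal bundle of $E$ is $N=\bigoplus_i\O(E_i)|_E$. On a fiber $(\P^1)^c$ of $q$, the $i$-th summand has degree $-1$ on the $i$-th factor and degree $0$ on the others. For $a>0$, each summand of $\Lambda^aN$ thus has degree $-1$ on some factor, so it has no cohomology on the fibers. Lemma~\ref{lem:pushpull} applies.
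\end{proof}

\subsection{Roots along the sections}

In general $X$ is not Fano, even when $Y$ is. For $c=1$, the restriction of $-K_X$ to $S_1^0\cong Y$ is $-K_Y-D_1$. Equation~\eqref{eq:crepant} shows that the whole defect comes from $S$, and a root construction scales this term down.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\rho:X^{(m)}\to X$ be obtained by taking a root of order $m$ along each of the $2c$ divisors $S_i^0,S_i^\infty$. By Lemma~\ref{lem:conic}, this is a connected stack with trivial generic stabilizer, of dimension $\dim Y+c=\dim Z+2c$. Equations~\eqref{eq:root} and \eqref{eq:crepant} give
\[
-K_{X^{(m)}}\sim_\Q\rho^*\Big(-K_X-S+\frac1mS\Big)=\rho^*\Big(\pi^*(-K_Y)+\frac1mS\Big).
\]
The class $-K_Y$ is ample and $S$ is ample on the fibers of $\pi$. By Lemma~\ref{lem:ample}, the class in parentheses is ample for $m\gg0$. Since $\rho$ is an isomorphism on coarse spaces, $X^{(m)}$ is then a Fano stack.

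By Lemmas~\ref{lem:embedding} and \ref{lem:pullback}, there are fully-faithful functors
\[
\db{Z}\to\db{X}\to\db{X^{(m)}}.
\]
This proves the first claim. The second follows from Proposition~\ref{prop:reflections}.
\end{proof}

\begin{example}
Let $Z_i$ be a smooth hypersurface in a Fano manifold $Y_i$ for $1\le i\le t$. The pullbacks of the $Z_i$ form a simple normal crossing divisor on $\prod Y_i$. Hence $\prod Z_i$ is hosted by a Fano stack of dimension $\sum(\dim Z_i+2)$. When the $Y_i$ are projective spaces, this recovers \cite[Proposition 1.3]{BFK}.
\end{example}

\subsection{Logarithmic pairs, base loci and root stacks}\label{sec:consequences}

The ambient stack only has to be Fano in a logarithmic sense.

\begin{corollary}\label{cor:log}
Let $Y$ be a connected stack with trivial generic stabilizer, and let $B=\sum B_j$ be a simple normal crossing divisor. Assume that $-(K_Y+B)$ is nef, and that $-(K_Y+B)+\sum b_jB_j$ is ample for some positive rational numbers $b_j$. If $B+D_1+\cdots+D_c$ has simple normal crossings, then $Z=\bigcap D_i$ has a Fano orbifold host.
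\end{corollary}

\begin{proof}
Choose a rational number $\epsilon\in(0,1]$ such that every $m_j:=(\epsilon b_j)^{-1}$ is an integer. Let $\widetilde Y$ be the root stack of order $m_j$ along $B_j$. By \eqref{eq:root}, $-K_{\widetilde Y}$ is the pullback of
\[
-(1-\epsilon)(K_Y+B)+\epsilon\Big(-(K_Y+B)+\sum b_jB_j\Big),
\]
so $\widetilde Y$ is a Fano stack. The pullbacks of the $D_i$ have simple normal crossings. Their intersection is the root stack of $Z$ along the divisors $B_j|_Z$, which is a host of $Z$ by Lemma~\ref{lem:pullback}. Apply Theorem~\ref{thm:main}.
\end{proof}

When the equations lie in one linear system, only their common zero locus has to be smooth.

\begin{corollary}\label{cor:base}
Let $L$ be any line bundle on a Fano stack $Y$. Let $f_1,\ldots,f_c$ be sections of $L$ whose common zero locus $Z$ is smooth of codimension $c$. Then $Z$ has a Fano orbifold host.
\end{corollary}

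\begin{proof}
We use the Cayley trick as in \cite{KKLL}. Let
\[
W=\Big\{\sum p_if_i=0\Big\}\subset Y\times\P^{c-1}.
\]
At a singular point of $W$, all $f_i$ vanish and $\sum p_i\,df_i=0$. This is impossible by hypothesis, so $W$ is a smooth divisor in a Fano stack. By Theorem~\ref{thm:main}, it has a Fano orbifold host.

The normal bundle of $Z\times\P^{c-1}$ in $W$ is the kernel of $L^{\oplus c}\to L\boxtimes\O(1)$, namely $L|_Z\boxtimes\Omega^1(1)$. For $a>0$, the bundle $\Omega^a(a)$ on $\P^{c-1}$ has no cohomology. So $W$ is a host of $Z$ by Lemma~\ref{lem:pushpull}.
\end{proof}

A root stack of a Fano variety along a divisor of large degree has ample canonical bundle. It nevertheless has a host.

\begin{corollary}\label{cor:roots}
Let $\sum_{i=1}^cD_i$ be a simple normal crossing divisor on a Fano stack $Y$. For any positive integers $m_i$, the root stack of order $m_i$ along $D_i$ has a Fano orbifold host.
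\end{corollary}

\begin{proof}
Let $f_i$ be the canonical section of $\O(D_i)$. Let $\mathcal G$ be the fiber product over $Y$ of the gerbes of $m_i$-th roots of $\O(D_i)$, with universal roots $N_i$. Let $P\to\mathcal G$ be the fiber product of the projective completions of the line bundles $N_i$. It has trivial generic stabilizer, because $\prod\mu_{m_i}$ acts faithfully on the fibers.

Let $B\subset P$ be the sum of the pullbacks of the zero sections and the sections at infinity. Then $-(K_P+B)$ is the pullback of $-K_Y$, and $B$ is ample on the fibers. By Lemma~\ref{lem:ample}, the pair $(P,B)$ satisfies the positivity hypotheses of Corollary~\ref{cor:log}.

Write $y_i$ for the fiber coordinate on $N_i$, and set $D_i'=\{y_i^{m_i}=f_i\}$. This divisor is disjoint from $\{y_i=\infty\}$. At its points with $f_i\ne0$, we have $y_i\ne0$, and $y_i^{m_i}-f_i$ can replace $y_i$ as a coordinate. At its points with $f_i=0$, the function $y_i^{m_i}-f_i$ can replace $f_i$ as a coordinate. Hence $B+\sum D_i'$ has simple normal crossings. The intersection $\bigcap D_i'$ is, by definition, the root stack in the statement.
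\end{proof}

\section{Finite covers and abelian varieties}\label{sec:covers}

\subsection{Equivariant hosts for curves}

Kiem and Lee obtain orbifold hosts by dividing an equivariant embedding by a finite group \cite{KL}. To use this idea for all isogenies, we need an equivariant host for every finite group acting on a curve. Bundles of rank two do not suffice for the argument below, since there may be no invariant line bundle of odd degree. We therefore let the rank depend on the group.

Let $C$ be a smooth connected projective curve of genus at least three. Let $r\ge2$, and let $L$ be a line bundle on $C$ of degree prime to $r$. The moduli space $M(r,L)$ of stable bundles of rank $r$ and determinant $L$ is a smooth Fano variety with Picard group $\Z$. There is a Poincar\'e bundle $\mathcal E$ on $C\times M(r,L)$, unique up to a line bundle from $M(r,L)$; see \cite{Ram}.

\begin{theorem}[Lee--Moon]\label{thm:LM}
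The integral transform $\Phi_{\mathcal E}:\db{C}\to\db{M(r,L)}$ is fully-faithful.
\end{theorem}

\begin{proof}
This is the main theorem of \cite{LM}.
\end{proof}

\begin{proposition}\label{prop:equivariant}
Let $C$ have genus at least three, and let $G\subset\op{Aut}C$ be a subgroup. There are a smooth Fano variety $M$ with an action of $G$, a surjection of finite groups $G'\to G$, and a $G'$-linearized vector bundle $\mathcal E$ on $C\times M$ such that $\Phi_{\mathcal E}$ is fully-faithful.
\end{proposition}

\begin{proof}
Let $L$ be the pullback of a line bundle of degree one on $C/G$. It is $G$-invariant and has degree $|G|$. Set $r=|G|+1$ and $M=M(r,L)$, and let $g\in G$ act on $M$ by $F\mapsto(g^{-1})^*F$. Let $\mathcal E$ be a Poincar\'e bundle.

For the diagonal action, $g^*\mathcal E$ is again a Poincar\'e bundle. Hence $g^*\mathcal E\cong\mathcal E\otimes N_g$ for some $N_g\in\op{Pic}M$. The class of $\det\mathcal E|_{\{x\}\times M}$ in $\op{Pic}M=\Z$ does not depend on $x$, and $G$ acts trivially on $\op{Pic}M$. Thus $N_g^{\otimes r}$ is trivial, and so is $N_g$.

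Stable bundles are simple, so $\op{End}\mathcal E=\C$. The pairs consisting of $g\in G$ and an isomorphism $g^*\mathcal E\cong\mathcal E$ therefore form a central extension of $G$ by $\C^*$. Its class in $\op H^2(G,\C^*)$ is killed by $|G|$, so it comes from $\op H^2(G,\mu_{|G|})$. Hence the extension has a finite subgroup $G'$ surjecting onto $G$, and $G'$ linearizes $\mathcal E$. Theorem~\ref{thm:LM} completes the proof.
\end{proof}

\begin{proposition}\label{prop:pq}
For $1\le j\le t$, let $C_j$ be a smooth connected projective curve of any genus, let $G_j\subset\op{Aut}C_j$ be a finite subgroup, and let $n_j\ge1$. For every subgroup
\[
H\subset\prod_j\big(G_j^{n_j}\rtimes\mathfrak S_{n_j}\big),
\]
the stack $[\prod_jC_j^{n_j}/H]$ has a Fano orbifold host.
\end{proposition}

\begin{proof}
We first reduce to curves of genus at least three. Choose a curve of genus at least three covering $C_j$, and let $\widetilde C_j$ be its Galois closure over $C_j/G_j$. The Galois group $\widetilde G_j$ surjects onto $G_j$, with kernel $K_j$ satisfying $\widetilde C_j/K_j=C_j$. Let $\widetilde H$ be the preimage of $H$ in $\prod(\widetilde G_j^{n_j}\rtimes\mathfrak S_{n_j})$. After base change to $\prod C_j^{n_j}$, the morphism
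\[
f:\Big[\prod\widetilde C_j^{n_j}\Big/\widetilde H\Big]\to\Big[\prod C_j^{n_j}\Big/H\Big]
\]
becomes the coarse moduli map of $[\prod\widetilde C_j^{n_j}/\prod K_j^{n_j}]$. Hence $\R f_*\O=\O$. By Lemma~\ref{lem:pullback}, we may replace $(C_j,G_j,H)$ by $(\widetilde C_j,\widetilde G_j,\widetilde H)$.

Now choose $M_j$, $G_j'$ and $\mathcal E_j$ as in Proposition~\ref{prop:equivariant}. Set
\[
T=\prod C_j^{n_j},\qquad M=\prod M_j^{n_j},\qquad
\mathcal E=\mathcal E_1^{\boxtimes n_1}\boxtimes\cdots\boxtimes\mathcal E_t^{\boxtimes n_t}.
\]
Let $H'$ be the preimage of $H$ in $\prod((G'_j)^{n_j}\rtimes\mathfrak S_{n_j})$. The morphism $[T/H']\to[T/H]$ is a gerbe with finite band, so $[T/H']$ is a host of $[T/H]$ by Lemma~\ref{lem:pullback}.

An exterior product of fully-faithful integral transforms is fully-faithful \cite[Corollary 7.4]{Huy}. Thus $\Phi_{\mathcal E}:\db{T}\to\db{M}$ is fully-faithful. The kernel $\mathcal E$ is $H'$-linearized, so it also defines a functor
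\[
\db{[T/H']}\to\db{[M/H']}.
\]
This functor is fully-faithful, since morphisms of equivariant complexes are the $H'$-invariant morphisms of the underlying complexes; compare \cite{Plo}.

Finally, let $V$ be the sum of the regular and the trivial representations of $H'$. Each nontrivial element of $H'$ acts nontrivially on $\P(V)$. Its fixed locus in the Fano manifold $M\times\P(V)\times\P(V)$ therefore has codimension at least two. So $[M\times\P(V)\times\P(V)/H']$ is a Fano orbifold. It is a host of $[M/H']$ by Lemma~\ref{lem:pullback}.
\end{proof}

\subsection{Isogenies}

\begin{proof}[Proof of Theorem~\ref{thm:abelian}]
Let $J=\prod J_j$, where $J_j$ is the Jacobian of a curve $C_j\subset J_j$ of genus $g_j\ge1$. Let $\varphi:A\to J$ be an isogeny. Choose an integer $N\ge1$ and an isogeny $\psi:J\to A$ such that $\varphi\psi$ is multiplication by $N$. Then $\psi(J[N])=\ker\varphi$.

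Let $\widehat C_j\subset J_j$ be the preimage of $C_j$ under multiplication by $N$. It is an \'etale Galois cover of $C_j$ with group $J_j[N]$. It is connected because $\pi_1(C_j)$ surjects onto $\pi_1(J_j)$. Set $T=\prod\widehat C_j^{g_j}$, let $s:\prod J_j^{g_j}\to J$ be the product of the addition maps, and define
\[
H_0:=\Big\{a\in\prod J_j[N]^{g_j}\ \Big|\ \psi(s(a))=0\Big\},\qquad
H:=H_0\rtimes\prod\mathfrak S_{g_j}.
\]

The map $\psi s:T\to A$ is $H$-invariant, and $\psi s$ identifies $(\prod J_j[N]^{g_j})/H_0$ with $\ker\varphi$. The induced morphism
\[
T/H_0\longrightarrow A\times_J\prod C_j^{g_j}
\]
is a morphism of $\ker\varphi$-torsors over $\prod C_j^{g_j}$, hence an isomorphism. Dividing by the symmetric groups gives
\[
T/H\cong A\times_J\prod\op{Sym}^{g_j}C_j.
\]
By Jacobi inversion, $\prod\op{Sym}^{g_j}C_j\to J$ is a birational morphism of smooth projective varieties. So is its \'etale base change $T/H\to A$. It follows that $f:[T/H]\to A$ satisfies $\R f_*\O=\O_A$. By Lemma~\ref{lem:pullback} and Proposition~\ref{prop:pq}, $A$ has a Fano orbifold host.

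For the last claim, every complex abelian variety is isogenous to a principally polarized one. In dimension at most three, the latter is a product of Jacobians \cite{OU}.
\end{proof}

\begin{example}
Some families of Kummer surfaces are treated in \cite{KL}. The argument above covers all projective ones. Let $A$ be an abelian surface, so that each $g_j$ is one or two. We may embed $C_j$ in $J_j$ so that it is preserved by $-1$. Then $J_j[N]\rtimes\{\pm1\}$ acts faithfully on $\widehat C_j$. Let $H^+$ be generated by $H$ and the element acting by $-1$ on every factor of $T$. The base change of
\[
[T/H^+]\to[A/\pm1]
\]
to $A$ is the morphism $f$ above. Hence $[A/\pm1]$ has a Fano orbifold host. By the McKay correspondence \cite{BKR}, so does the Kummer $K3$ surface of $A$.
\end{example}

\end{document}
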